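\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ch}{C^{0,1/2}}
\renewcommand{\tilde}{\widetilde}

\title[The fatigue weight in variational damage models]{The fatigue weight in variational damage models:\\ Relaxation and non-existence}
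\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessi, Crismale, and Orlando constructed quasistatic evolutions for a gradient damage model with fatigue by vanishing viscosity. Their energy balance weights the damage rate with a weak limit $\tilde f\le f(V)$, where $V$ is the cumulation of $\zeta=g(\alpha)\nabla u$, and they asked whether this inequality can be strict. We prove that the viscous cumulations converge strongly, that $\tilde f=f(\tilde V)$ for a relaxed cumulation $\tilde V$, and that $\tilde V-V$ grows only during stable propagation of damage. We then answer the question. For every $g\not\equiv0$, and in particular when $\zeta$ is the strain or the stress, there are data for which no quasistatic evolution with weight $f(V)$ exists. For these data the inequality is strict for every vanishing viscosity limit.
\end{abstract}

\maketitle
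\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A body subjected to many small load cycles may break although no single cycle would harm it. Variational damage models describe this by letting the cost of damage decrease with the accumulated variation of a mechanical quantity. Following the one-dimensional model of~\cite{AVD}, Alessi, Crismale, and Orlando~\cite{ACO} studied, in antiplane shear, the energy
\[
\E(\alpha,u)=\frac12\int_\Omega\mu(\alpha)|\nabla u|^2\dd x+\frac12\int_\Omega|\nabla\alpha|^2\dd x
\]
of a damage variable $\alpha$ and a displacement $u$. The variable $\alpha$ can only decrease, and the dissipated power is
\[
-\int_\Omega f(V)\,\dot\alpha\dd x\,,\qquad V(s)=\int_0^s|\dot\zeta|\dd s'\,,\qquad \zeta=g(\alpha)\nabla u\,,
\]
with $f$ nonincreasing. The choices $g\equiv1$ and $g=\mu$ make $\zeta$ the strain and the stress, respectively.

The main theorem of~\cite{ACO} provides a parametrised quasistatic evolution, in the spirit of~\cite{EM,KRZ,MRS}, as the limit of viscous ones. Its energy balance, however, does not contain the weight $f(V)$ prescribed by the model. It contains the weak limit $\tilde f$ of the viscous weights $f(V_\eps)$, for which only $\tilde f\le f(V)$ is proved. The introduction of~\cite{ACO} asks for examples in which the inequality is strict and $\tilde f$ is the right weight. To our knowledge the question has remained open. In the cohesive fracture model of~\cite{CLO} a similar relaxation is needed at first and is then removed. Betz~\cite{Betz} proved existence, and in some cases uniqueness, for rate-independent systems with a history variable. There the energy is uniformly convex and the history is a time integral of the state rather than of its rate, so the present difficulty does not arise.

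We prove two results. The first, Theorem~\ref{thm:relax}, sharpens the theorem of~\cite{ACO} under the same assumptions. The cumulations $V_\eps$ converge strongly to a function $\tilde V$, which we express through the Young measure of the rates, and $\tilde f=f(\tilde V)$. The excess $\tilde V-V$ does not grow during viscous jumps, nor while damage is at rest.

One would like to conclude that $\tilde V=V$, or at least that some other construction yields an evolution with weight $f(V)$. The second result, Theorem~\ref{thm:main}, disproves both statements. For every $g\not\equiv0$ we construct data, with smooth $\Omega$, $\mu$, $f$ and a load that is Lipschitz in time, for which \emph{no} evolution satisfies the conditions of~\cite{ACO} with weight $f(V)$. Hence the existence theorem holds with weight $f(V)$ for all data if and only if $g\equiv0$, that is, if and only if fatigue is absent. For our data, every vanishing viscosity limit has $\tilde f<f(V)$ on a set of positive measure where damage grows (Corollary~\ref{cor:strict}).

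The mechanism is easiest to see for $g=\mu$ and spatially constant states. At our initial state, a load rate $l$ and a damage rate $v=-\dot\alpha$ preserve the damage criterion when
\[
l-2v+2|l-v|=0\,.
\]
For $l=1$ the only root is $v=3/4$, and for $l=-1$ there is no root $v\ge0$. At nearby states the equation gains a term $-dv$, where $d$ is a hardening modulus. Unloading can then be followed only if $d>0$, whereas loading makes $d$ decrease. We take a monotone load interrupted by a dense family of very short unloadings. They prevent $d$ from becoming negative, but they are too weak to keep it positive. The evolution should therefore slide along $\{d=0\}$, and no root of the equation does so. This is the familiar obstruction for differential equations with discontinuous right-hand side~\cite{Fil}.

Three difficulties arise in turning this picture into a proof. First, all evolutions must be excluded, including those that jump or that satisfy the damage criterion with equality only on part of $\Omega$. Second, the latter are ruled out by a minimum principle that needs an $L^\infty$ bound on $V$, which in turn needs regularity of $\dot\alpha$. We obtain both together in Proposition~\ref{prop:reg}, using an inequality of Lewy--Stampacchia type (see~\cite{AK} for such inequalities in unidirectional evolutions). Third, if $g$ is constant, spatially constant damage has no effect on $\zeta$. We then start from an inhomogeneous state and define $d$ by a Lyapunov--Schmidt reduction.

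The density of the load reversals is essential to our argument. We do not decide whether evolutions with weight $f(V)$ exist for all loads of class $C^1$ in time.

\section{Assumptions on the model}\label{sec:ass}

\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the duality between $H^1(\Omega)'$ and $H^1(\Omega)$. The symbol $\Delta$ denotes the Neumann Laplacian, $\langle\Delta v,\beta\rangle=-\int_\Omega\nabla v\cdot\nabla\beta$. We often use that the derivative of a Lipschitz curve in a Hilbert space vanishes a.e.\ on each level set.

\subsection*{The data}
We call the data \emph{admissible} if they satisfy the following assumptions of~\cite{ACO}. The set $\Omega\subset\RR^2$ is a bounded Lipschitz domain, with a Dirichlet boundary $\de_D\Omega$ of positive length that is regular in the sense of~\cite{Gro}. The function $\mu\in C^{1,1}(\RR)$ is positive, nondecreasing, and constant on $(-\infty,0]$ and on $[1,\infty)$. The function $f\colon[0,\infty)\to[0,\infty)$ is Lipschitz and nonincreasing with $f(0)>0$, and $g\in C^{1,1}([0,1])$.

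By~\cite[Theorem 1]{Gro} there is $\tilde p>2$ such that, for $p\in[2,\tilde p]$ and every $\alpha$, the weak solution $y$ of $\dv(\mu(\alpha)\nabla y-H)=0$ with $y=0$ on $\de_D\Omega$ satisfies
\begin{equation}\label{eq:groger}
\|y\|_{W^{1,p}}\le C\|H\|_{L^p}\,.
\end{equation}
The load is $w\in H^1(0,T;W^{1,\tilde p}(\Omega))$. We denote by $u(t,\alpha)$ the minimiser of $\E(\alpha,\cdot)$ among the functions equal to $w(t)$ on $\de_D\Omega$. Finally, $\alpha_0\in H^1(\Omega;[0,1])$, $u_0=u(0,\alpha_0)$, and $\de_\alpha\E(\alpha_0,u_0)\in L^2(\Omega)$, where
\[
\de_\alpha\E(\alpha,u)=-\Delta\alpha+\tfrac12\mu'(\alpha)|\nabla u|^2.
\]

\subsection*{Quasistatic evolutions}
For $\xi\in H^1(\Omega)'$ let
\[
\Psi(\xi):=\sup\{\langle\xi,\beta\rangle:\ \beta\in H^1(\Omega),\ \beta\ge0,\ \|\beta\|\le1\}\in[0,\infty]\,.
\]
If $\xi\in L^2(\Omega)$, then $\Psi(\xi)=\|\xi^+\|$. We use the convention $0\cdot\infty=0$.

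\begin{definition}\label{def:ev}
Let $(t,\alpha,u)\colon[0,S]\to[0,T]\times H^1(\Omega;[0,1])\times W^{1,p}(\Omega)$ be Lipschitz for some $p>2$, with $t$ nondecreasing, $t(0)=0$, $t(S)=T$, and $\alpha(0)=\alpha_0$. Given a bounded weight $\omega(s,x)$, set
\[
v:=-\dot\alpha\,,\qquad \xi:=\de_\alpha\E(\alpha,u)-\omega\,.
\]
We say that $(t,\alpha,u)$ is a \emph{quasistatic evolution with weight $\omega$} if the following conditions hold.
\begin{itemize}
\item[(ev0)] \emph{Irreversibility}: $v\ge0$.
\item[(ev1)] \emph{Equilibrium}: $u(s)=u(t(s),\alpha(s))$ for every $s$.
\item[(ev2)] \emph{Stability}: $\Psi(\xi(s))=0$ for a.e.\ $s$ near which $t$ is not constant.
\item[(ev3)] \emph{Energy balance}:
\[
\E(\alpha(S),u(S))+\int_0^S\!\big(\langle\omega,v\rangle+\|v\|\Psi(\xi)\big)\dd s=\E(\alpha_0,u_0)+\int_0^S\!\!\int_\Omega\mu(\alpha)\nabla u\cdot\nabla\tfrac{\mathrm d}{\mathrm ds}w(t(s))\dd x\dd s\,.
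\]
\end{itemize}
The evolution is \emph{exact} if $\omega=f(V)$, where $V(s)=\int_0^s|\dot\zeta|\dd s'$ and $\zeta=g(\alpha)\nabla u$.
\end{definition}

By the chain rule and (ev1), condition (ev3) says that the nonnegative function $\|v\|\Psi(\xi)-\langle\xi,v\rangle$ has integral zero. So (ev3) is equivalent to the first of the relations
\begin{equation}\label{eq:kkt}
\langle\xi,v\rangle=\|v\|\,\Psi(\xi)\,,\qquad \dot t\,\Psi(\xi)=0\qquad\text{a.e.\ in }(0,S)\,,
\end{equation}
and (ev2) implies the second.

We recall the result of~\cite{ACO}. The rescaled viscous evolutions $(t_\eps,\alpha_\eps,u_\eps)$ constructed there satisfy (ev0), (ev1), and $\dot t_\eps+\|\dot\alpha_\eps\|_{H^1}+\|\dot u_\eps\|_{W^{1,p}}\le1$. We write $V_\eps$ for their cumulations, and set $v_\eps:=-\dot\alpha_\eps$ and $\xi_\eps:=\de_\alpha\E(\alpha_\eps,u_\eps)-f(V_\eps)$.

\begin{theorem}[{\cite[Theorem 5.1 and Proposition 5.4]{ACO}}]\label{thm:ACO}
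Let the data be admissible. Along a sequence $\eps\to0$, $(t_\eps,\alpha_\eps,u_\eps)$ converges weakly$^*$ in $W^{1,\infty}$ to some $(t,\alpha,u)$, and $f(V_\eps(s))$ converges weakly$^*$ in $L^\infty(\Omega)$ to some $\tilde f(s)$ for every $s$. The limit is a quasistatic evolution with weight $\tilde f$, we have $\tilde f\le f(V)$, and
\begin{equation}\label{eq:psiconv}
\int_0^S\|v_\eps\|\Psi(\xi_\eps)\dd s\to\int_0^S\|v\|\Psi(\xi)\dd s\,.
\end{equation}
\end{theorem}

We call any such $(t,\alpha,u,\tilde f)$ a \emph{vanishing viscosity limit}.

\section{Identification of the limit weight}

In this section the data are admissible and a vanishing viscosity limit is fixed. Given a state $(t,\alpha)$ with $u=u(t,\alpha)$, and given $z\in W^{1,\tilde p}(\Omega)$ and $\beta\in H^1(\Omega)$, let $y$ be the weak solution of $\dv(\mu(\alpha)\nabla y-\mu'(\alpha)\beta\nabla u)=0$ with $y=z$ on $\de_D\Omega$. We define the linear operator
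\[
\Z(t,\alpha)[z,\beta]:=g(\alpha)\nabla y-g'(\alpha)\beta\nabla u\,.
\]
Differentiating (ev1) gives $\dot\zeta=\Z(t,\alpha)[\dot t\,\dot w(t),v]$, and likewise for the viscous evolutions.

The rates $(\dot t_\eps,v_\eps)$ take values in
\[
K:=[0,1]\times\{\beta\in H^1(\Omega):\beta\ge0,\ \|\beta\|_{H^1}\le1\}\,,
\]
which is compact in $\RR\times L^q(\Omega)$ for every $q<\infty$. Along a subsequence they generate a Young measure $(\nu_s)$ on $K$, see~\cite{Val}. The barycentre of $\nu_s$ is $(\dot t(s),v(s))$.

\begin{theorem}\label{thm:relax}
Let $\Z_s:=\Z(t(s),\alpha(s))$ and
\[
\tilde V(s):=\int_0^s\!\!\int_K\big|\Z_{s'}[\tau\dot w(t(s')),\beta]\big|\dd\nu_{s'}(\tau,\beta)\dd s'.
\]
\begin{itemize}
\item[i)] Along the subsequence, $V_\eps\to\tilde V$ in $C([0,S];L^2(\Omega))$. In particular $\tilde f=f(\tilde V)$.
\item[ii)] The function $\tilde V-V$ is nondecreasing in $s$. Its derivative vanishes for a.e.\ $s$ such that $v(s)=0$ or $\Psi(\xi(s))>0$.
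\end{itemize}
\end{theorem}

\begin{proof}
Fix $p\in(2,\tilde p)$. By~\eqref{eq:groger} and H\"older's inequality, $u(t,\alpha)$ is bounded in $W^{1,\tilde p}$ and depends continuously in $W^{1,p}$ on $(t,\alpha)\in[0,T]\times L^2(\Omega;[0,1])$. Moreover $\|y\|_{W^{1,p}}\le C(\|z\|_{W^{1,\tilde p}}+\|\beta\|_{L^q})$ for large $q$. Subtracting the equations for two states, we see that $\Z$ is bounded, and continuous in $(t,\alpha)$, for the norm of operators from $W^{1,\tilde p}\times L^q$ to $L^2$, with $q$ large. Since $(t_\eps,\alpha_\eps)\to(t,\alpha)$ uniformly in $\RR\times L^2$, we have $\Z(t_\eps(s),\alpha_\eps(s))\to\Z_s$ uniformly in $s$.

\underline{Proof of i)}. Replace $\dot w$ by a function $z\in C([0,T];W^{1,\tilde p}(\Omega))$ in the formulas for $V_\eps$ and $\tilde V$. By the changes of variables $t_\eps$ and $t$, this alters both by at most $C\|\dot w-z\|_{L^1(0,T;W^{1,\tilde p})}$ in $L^2$. So it suffices to treat the modified formulas. The integrand $|\Z_s[\tau z(t(s)),\beta]|$ is continuous from the compact set $[0,S]\times K$ to $L^2(\Omega)$. By a partition of unity, it is a uniform limit of finite sums $\sum_i\varphi_i(s,\tau,\beta)h_i$ with $\varphi_i$ continuous and $h_i\in L^2(\Omega)$. For such sums, the definition of $\nu$ gives convergence of the integrals in norm. Thus $V_\eps(s)\to\tilde V(s)$ in $L^2$ for every $s$. The convergence is uniform because the $V_\eps$ are equi-Lipschitz.

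\underline{Proof of ii)}. Monotonicity follows from Jensen's inequality. Equality holds in that inequality whenever $\nu_s$ is concentrated on a half-line issuing from the origin. If $v(s)=0$, then $\beta=0$ for $\nu_s$-a.e.\ $(\tau,\beta)$, because $\beta\ge0$. So this case is settled.

Let $(\beta_i)$ be $H^1$-dense among the competitors in the definition of $\Psi$, with $\beta_1=0$, and let $\Psi_k(\xi):=\max_{i\le k}\langle\xi,\beta_i\rangle$. For every $s$ we have $\alpha_\eps(s)\rightharpoonup\alpha(s)$ in $H^1$ and $u_\eps(s)\to u(s)$ in $W^{1,p}$. Hence $\Psi_k(\xi_\eps)\to\Psi_k(\xi)$ pointwise and boundedly. Using $\Psi\ge\Psi_k$ in~\eqref{eq:psiconv} and then letting $k\to\infty$, we get
\[
\int_0^S\Psi(\xi)\int_K\|\beta\|\dd\nu_s\dd s\le\int_0^S\Psi(\xi)\,\Big\|\int_K\beta\dd\nu_s\Big\|\dd s<\infty\,.
\]
For a.e.\ $s$ with $\Psi(\xi(s))>0$, equality therefore holds in the triangle inequality of $L^2(\Omega)$, so $\beta$ lies $\nu_s$-a.e.\ on a half-line. For a.e.\ such $s$ we also have $\dot t(s)=0$ by~\eqref{eq:kkt}, so $\tau=0$ $\nu_s$-a.e. This concludes the proof.
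\end{proof}

\section{Non-existence of exact evolutions}

By Theorem~\ref{thm:relax}, an excess of fatigue can only be produced while damage grows in a stable way. We now show that in this regime it may be unavoidable.

\begin{theorem}\label{thm:main}
Let $g\in C^{1,1}([0,1])$ be not identically zero. Then there are admissible data with this function $g$ for which no exact quasistatic evolution exists. The set $\Omega$ is an annulus, $\de_D\Omega=\de\Omega$, the functions $\mu$ and $f$ are smooth and positive, and $w(t)=\lambda(t)\hat w$ with $\hat w$ smooth, $\lambda$ Lipschitz, and $|\dot\lambda|=1$ a.e. There are also data of this kind with $g=\mu$.
\end{theorem}

\begin{corollary}\label{cor:strict}
For the data of Theorem~\ref{thm:main}, every vanishing viscosity limit satisfies
\[
\int_0^S\!\!\int_\Omega\big(f(V)-\tilde f\big)\,|\dot\alpha|\dd x\dd s>0\,.
\]
Its energy balance holds with weight $\tilde f=f(\tilde V)$ and fails with weight $f(V)$.
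\end{corollary}

\begin{proof}
Let $\xi':=\de_\alpha\E(\alpha,u)-f(V)$. Since $\xi'\le\xi$, we have $\Psi(\xi')\le\Psi(\xi)$, so (ev2) holds with weight $f(V)$. By Theorem~\ref{thm:main}, (ev3) must then fail with that weight. If the integral vanished, we would have $\langle\xi',v\rangle=\langle\xi,v\rangle=\|v\|\Psi(\xi)\ge\|v\|\Psi(\xi')$ a.e., and (ev3) would hold.
\end{proof}

The rest of the section contains the proof of Theorem~\ref{thm:main}. The data depend on a parameter $\delta>0$, which is taken small.

\subsection*{Choice of the constants}
Let $T=1$ and let $\Omega$ be an annulus of area $1$ centred at the origin. We choose a damage level $a$, a harmonic function $w_0$, a scale $\sigma$, and a vector field $B$. In both of the following cases we set
\[
I:=\int_\Omega|\nabla w_0|^2,\qquad A:=g(a)\nabla w_0\,.
\]

\emph{Case I: $g$ is not constant, or $g=\mu$.} Take $a\in(0,1)$ with $g(a)g'(a)\ne0$. If $g=\mu$, take $a=1/2$; the construction will give $g(a)=g'(a)=1$. Set
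\[
w_0:=x_1\,,\qquad\sigma:=1\,,\qquad B:=-g'(a)e_1\,.
\]

\emph{Case II: $g$ is a nonzero constant.} Set
\[
a:=1/2\,,\qquad w_0:=\log|x|\,,\qquad\sigma:=\delta\,,\qquad B:=-g\nabla y_1\,,
\]
where $\alpha_1\in H^1(\Omega)$ and $y_1\in H^1_0(\Omega)$ solve
\[
\Delta\alpha_1=\tfrac12(|\nabla w_0|^2-I)\,,\qquad\int_\Omega\alpha_1|\nabla w_0|^2=0\,,\qquad\dv(\nabla y_1-\alpha_1\nabla w_0)=0\,.
\]
Both functions are smooth and radial. The function $r\alpha_1'$ vanishes at both boundary radii, and its derivative $\frac r2(r^{-2}-I)$ changes sign once. So $\alpha_1$ is strictly increasing. Since $ry_1'-\alpha_1$ is constant, $B\ne0$ a.e. Moreover $\int_\Omega A\cdot B=0$, because $w_0$ is harmonic.

In both cases, fix $\bar\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\bar\kappa\,|g(a)|>\max_{\overline\Omega}|\nabla w_0|\,,\qquad \ell:=I+\bar\kappa\int_\Omega\frac{A\cdot B}{|B|}\ne0\,.
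\end{equation}
Set $l_*:=-\operatorname{sign}\ell$ and $\bar\mu_2:=2\bar\kappa I^{-1}\int_\Omega|B|$. For $l\in\RR$ and $m\ge0$ define
\[
F(l,m):=lI+\bar\kappa\int_\Omega\big(|lA+mB|-m|B|\big)\,.
\]
The function $F(l,\cdot)$ is convex and nonincreasing, and tends to $l\ell$ at infinity. By~\eqref{eq:kappa}, $F(\pm1,0)>0$. Therefore
\begin{equation}\label{eq:F}
|\ell|\le F(-l_*,\cdot)\le C\,,\qquad F(l_*,\cdot)\text{ has exactly one zero }m_*>0\,,
\end{equation}
and $F(l_*,\cdot)$ is bounded away from zero outside every neighbourhood of $m_*$.

\begin{lemma}\label{lem:D}
There are $\bar\mu_3,\bar\kappa_1\in\RR$ such that the function
\[
D(l,m):=-\tfrac12\bar\mu_3Im-\bar\kappa_1\int_\Omega|B|\,|lA+mB|
\]
satisfies $D(0,1)=1$ and $D(l_*,m_*)=-1$.
\end{lemma}

\begin{proof}
Let $\theta:=|l_*A+m_*B|-m_*|B|$. The two linear equations can be solved if $\int_\Omega|B|\theta\ne0$. From $F(l_*,m_*)=0$ we get $\bar\kappa\int_\Omega\theta=-l_*I\ne0$. This suffices in Case I, where $\theta$ and $B$ are constant. In Case II we use $\theta\ge l_*A\cdot B/|B|$. Equality cannot hold a.e., since $F(l_*,m_*)=0\ne l_*\ell$. Hence $\int_\Omega|B|\theta>l_*\int_\Omega A\cdot B=0$.
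\end{proof}

The constants $\bar\kappa$, $\bar\mu_2$, $\bar\mu_3$, $\bar\kappa_1$, $l_*$, $m_*$ do not depend on $\delta$.

\subsection*{Construction of the data}
Let $\mu_3:=\delta^{-1/2}\bar\mu_3$ and $\kappa_1:=\delta^{-1/2}\sigma^{-2}\bar\kappa_1$. With $\kappa_0\in[\bar\kappa/2,2\bar\kappa]$ and $f_0$ to be fixed below, we set
\begin{align*}
\mu(a+x)&:=1+x+\tfrac12\sigma\bar\mu_2x^2+\tfrac16\mu_3x^3&&\text{for }|x|\le\delta^{1/2},\\
\hat f(V)&:=f_0-\kappa_0V-\tfrac12\kappa_1V^2&&\text{for }0\le V\le\delta^3.
\end{align*}
We extend both functions by multiplying their derivatives by smooth cut-offs supported in intervals twice as long. Then $\mu$ is nondecreasing with $\mu=1+O(\delta^{1/2})$, and $\hat f$ is nonincreasing with $\hat f=f_0+O(\delta^3)$. We put
\[
f(V):=\delta\hat f(\delta^{-1/2}V)\,,\qquad w(t):=\delta^{1/2}\lambda(t)w_0\,,\qquad\lambda(t):=1+l_*\int_0^t(1-2\cdot\mathbf 1_\OO)\,,
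\]
where $\OO$ is the open dense subset of $(0,\infty)$ given by
\[
\OO:=\bigcup_{n,k\ge1}\big(k2^{-n},\,k2^{-n}+16^{-n}\big)\,.
\]
At most $t2^n$ intervals of generation $n$ meet $(0,t)$, and none does if $2^{-n}\ge t$. Since the square root is subadditive, the connected components $J$ of $\OO$ satisfy
\begin{equation}\label{eq:O}
|\OO\cap(0,t)|\le\sum_J|J\cap(0,t)|^{1/2}\le\sum_{2^{-n}<t}t\,2^n4^{-n}\le2t^2\qquad\text{for }0<t\le1\,.
\end{equation}

From now on $u$ and $V$ are divided by $\delta^{1/2}$. Thus $u=\lambda U$, where $U=U(\alpha)$ solves $\dv(\mu(\alpha)\nabla U)=0$ with $U=w_0$ on $\de\Omega$. The driving force of an exact evolution becomes
\begin{equation}\label{eq:xi}
\xi=-\Delta\alpha+\delta\big(\lambda^2N(\alpha)-\hat f(V)\big)\,,\qquad N(\alpha):=\tfrac12\mu'(\alpha)|\nabla U|^2.
\end{equation}

We use the Calder\'on--Zygmund and Schauder estimates for the Dirichlet Laplacian with data in divergence form \cite[Chapters 5 and 7]{GM}. By a Neumann series they show that, for small $\delta$, the solution $y\in H^1_0(\Omega)$ of $\dv(\mu(\alpha)\nabla y-H)=0$ satisfies
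\begin{align}
\|\nabla y\|_{L^p}&\le C\|H\|_{L^p}&&\text{for }2\le p\le6\text{ and every }\alpha\,,\label{eq:CZ}\\
\|\nabla y\|_{\Ch}&\le C\|H\|_{\Ch}&&\text{if }\|\alpha-a\|_{\Ch}=O(\delta)\,.\label{eq:Sch}
\end{align}
In the latter situation $\nabla U=\nabla w_0+O(\delta)$ in $\Ch$.

We choose $\alpha_0$ and $f_0$ so that $\xi=0$ at the initial state $X_0:=(1,\alpha_0,0)$, where states are written as $X=(\lambda,\alpha,V)$. In Case I we take $\alpha_0:=a$ and $f_0:=1/2$. In Case II we consider, on the ball $\|\alpha-a\|_{\Ch}\le(\|\alpha_1\|_{\Ch}+1)\delta$, the map $\alpha\mapsto\tilde\alpha$ defined by
\[
\Delta\tilde\alpha=\delta\Big(N(\alpha)-\int_\Omega N(\alpha)\Big)\,,\qquad\int_\Omega(\tilde\alpha-a)|\nabla w_0|^2=0\,.
\]
On this ball $N(\alpha)=\frac12|\nabla w_0|^2+O(\delta)$, so $\tilde\alpha=a+\delta\alpha_1+O(\delta^2)$ in $H^2$. The map is therefore a continuous and compact self-map of the ball. By Schauder's theorem it has a fixed point $\alpha_0$, and we set $f_0:=\int_\Omega N(\alpha_0)=I/2+O(\delta)$. In both cases the data are admissible.

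\subsection*{Reduction of the rate problem}
For a state $X$ and a function $v$, let $Lv:=\nabla y$, where $y\in H^1_0(\Omega)$ solves $\dv(\mu(\alpha)\nabla y-\mu'(\alpha)v\nabla U)=0$. With $\kappa:=-\hat f'$, we define
\begin{align*}
e(l,v)&:=l\nabla U+\lambda Lv\,,\\
Z(l,v)&:=g(\alpha)e(l,v)-\lambda g'(\alpha)v\nabla U\,,\\
P(l,v)&:=\lambda\mu'(\alpha)\nabla U\cdot e(l,v)-\tfrac12\lambda^2\mu''(\alpha)|\nabla U|^2v\,,\\
G(l,v)&:=P(l,v)+\kappa(V)\,|Z(l,v)|\,.
\end{align*}
When $\lambda$ and $\alpha$ have rates $l$ and $-v$, these are the rates of $\nabla u$, $\zeta$, $\lambda^2N$, and $\lambda^2N-\hat f(V)$, respectively.

Let $\N$ be the set of states such that
\[
|\lambda-1|\le\delta^3,\qquad\|\alpha-\alpha_0\|_{\Ch}\le\delta^3,\qquad0\le V\le\delta^3.
\]
Unless otherwise stated, $C$, $O(\cdot)$, and $o(\cdot)$ refer to $\delta\to0$ and are uniform in $X\in\N$ and in $\kappa_0$. On $\N$ we have
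\[
\mu'(\alpha)=1+O(\delta)\,,\qquad\mu''(\alpha)=\sigma\bar\mu_2+O(\delta^{1/2})\,,\qquad\kappa(V)=\kappa_0+\kappa_1V=\kappa_0+O(\delta^{1/2})\,.
\]
The operator $L$ is uniformly bounded on $L^2$ and on $\Ch$, and
\begin{equation}\label{eq:Glip}
\|G(l,v)-G(l',v')\|\le C\big(|l-l'|+\|v-v'\|\big)\,.
\end{equation}

The next lemma defines the hardening modulus $d$.

\begin{lemma}\label{lem:phi}
For $X\in\N$ there is a unique pair $(\phi,d)\in H^2(\Omega)\times\RR$ such that
\begin{equation}\label{eq:phi}
\Delta\phi+\delta G(0,\phi)=-\delta d\,,\qquad\int_\Omega\phi=1\,.
\end{equation}
Moreover $\phi=1+O(\delta)$ and $L\phi=O(\delta)$ in $\Ch$. With $Z_\phi:=Z(0,\phi)$, we have
\begin{equation}\label{eq:Zphi}
\|Z_\phi/\sigma-B\|_{L^\infty}=o(1)\,,\qquad d/\sigma=(\bar\kappa-\kappa_0)\int_\Omega|B|+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:phi} means that $d=-\int_\Omega G(0,\phi)$ and $\phi=1+\delta(-\Delta)^{-1}(G(0,\phi)+d)$, where the inverse acts on functions with zero mean. By~\eqref{eq:Glip} this is a contraction in $L^2$, and
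\[
\|\phi-1\|_{H^2}\le C\delta\|G(0,1)\|\le C\delta\,.
\]
The equation for $U$ gives $L\big(\mu(\alpha)/\mu'(\alpha)\big)=0$, and $\mu(\alpha)/\mu'(\alpha)=1+O(\delta)$ in $\Ch$. Hence $L1$ and $L\phi$ are $O(\delta)$ in $\Ch$.

In Case I it follows that $Z_\phi=B+O(\delta)$ and $\int_\Omega P(0,\phi)=-\frac12\bar\mu_2I+o(1)$.

In Case II we have $g'=0$ and $\mu''(\alpha)=O(\delta^{1/2})$. So $\|G(0,1)\|=O(\delta^{1/2})$ and $\phi=1+O(\delta^{3/2})$ in $\Ch$. Since $(\mu/\mu')'=1+O(\delta^{1/2})$ for arguments within $O(\delta)$ of $a$, we also have $\mu(\alpha)/\mu'(\alpha)=1+\delta\alpha_1+O(\delta^{3/2})$ in $\Ch$. Therefore
\[
L\phi=-\delta L\alpha_1+O(\delta^{3/2})=-\delta\nabla y_1+O(\delta^{3/2})\,.
\]
This gives the first formula in~\eqref{eq:Zphi}. It also gives $\int_\Omega\mu'(\alpha)\nabla U\cdot L\phi=O(\delta^{3/2})$, because $\int_\Omega\nabla w_0\cdot\nabla y_1=0$. By the normalisation of $\alpha_0$ we have $\int_\Omega(\alpha-a)|\nabla U|^2\phi=O(\delta^2)$, whence
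\[
\int_\Omega\mu''(\alpha)|\nabla U|^2\phi=\delta\bar\mu_2I+O(\delta^{3/2})\,.
\]

In both cases we have found $\sigma^{-1}\int_\Omega P(0,\phi)=-\frac12\bar\mu_2I+o(1)=-\bar\kappa\int_\Omega|B|+o(1)$. The formula for $d$ follows.
\end{proof}

The value $d(X_0)$ depends continuously on $\kappa_0$, and $\alpha_0$ does not depend on $\kappa_0$. By~\eqref{eq:Zphi} we can therefore fix $\kappa_0=\bar\kappa+o(1)$ so that
\begin{equation}\label{eq:d0}
d(X_0)=0\,,\qquad d=o(\sigma)\ \text{ on }\N\,.
\end{equation}
This completes the choice of the data.

\begin{remark}
In Case I we have $\phi=1$ at $X_0$, and $\kappa_0=\bar\kappa$. For $g=\mu$ we may take $\bar\kappa=2$. Then $l_*=1$, $m_*=3/4$, $\alpha_0\equiv1/2$, and the polynomials above are
\[
\mu(\tfrac12+x)=1+x+2x^2+\tfrac56\delta^{-1/2}x^3,\qquad\hat f(V)=\tfrac12-2V+\tfrac74\delta^{-1/2}V^2.
\]
\end{remark}

Given $X\in\N$ and a rate $v\ge0$, we always write
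\[
v=m\phi+\chi\,,\qquad m:=\int_\Omega v\ge0\,,\qquad\int_\Omega\chi=0\,.
\]
By~\eqref{eq:phi} and the positive homogeneity of $G$,
\begin{equation}\label{eq:split}
\Delta v+\delta G(l,v)=\Delta\chi-\delta dm+\delta\big(G(l,v)-G(0,m\phi)\big)\,.
\end{equation}

\begin{lemma}[Rate problem]\label{lem:rate}
Let $X\in\N$, and let $0\le v\in H^1(\Omega)$ solve $\Delta v+\delta G(l,v)=0$. Then
\[
\|\chi\|\le C\delta|l|\,,\qquad dm/\sigma=F(l/\sigma,m)+o(1)\,|l|/\sigma\,,
\]
where $o(1)$ is uniform in $l$ and $v$.
\end{lemma}

\begin{proof}
Testing~\eqref{eq:split} with $\chi$ and using~\eqref{eq:Glip} and Poincar\'e's inequality, we get $\|\chi\|\le C\delta(|l|+\|\chi\|)$. This proves the first estimate. Testing with $1$, we get
\[
dm=\int_\Omega P(l,0)+\int_\Omega\kappa(V)\big(|l\,g(\alpha)\nabla U+mZ_\phi|-m|Z_\phi|\big)+O(\delta|l|)\,.
\]
We divide by $\sigma$. The case $l=0$ is clear, and otherwise we may assume $|l|=\sigma$ by homogeneity. The function $(A',B',m)\mapsto|A'+mB'|-m|B'|$ is bounded by $|A'|$ and extends continuously to $\RR^2\times(\RR^2\setminus\{0\})\times[0,\infty]$. Since $B\ne0$ a.e., \eqref{eq:Zphi} and dominated convergence give the claim, uniformly in $m$.
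\end{proof}

\begin{lemma}[Evolution of the modulus]\label{lem:ddot}
Let $s\mapsto X(s)\in\N$ be Lipschitz with values in $\RR\times H^1\times L^2$, with $\dot\lambda=l$, $\dot\alpha=-v\le0$, and $\dot V=|Z(l,v)|$. Then $\phi$ and $d$ are Lipschitz in $s$, with values in $H^2$ and $\RR$, and a.e.
\begin{align}
\|\dot\phi\|&\le C\delta^{1/2}\big(|l|/\sigma+m+\|\chi\|/\sigma\big)\,,\label{eq:phidot}\\
\delta^{1/2}\dot d&=D(l/\sigma,m)+o(1)\big(|l|/\sigma+m\big)+O\big(\|\chi\|/\sigma\big)\,.\label{eq:ddot}
\end{align}
\end{lemma}

\begin{proof}
The functions $\nabla U$, $\phi$, $L\phi$, and $\mu''(\alpha)$ are uniformly bounded in $L^\infty$. By the energy estimate for the equations defining $U$ and $L$, the function $G(0,\phi)\in L^2$, with $\phi$ frozen, is thus Lipschitz in $(\lambda,\alpha,V)\in\RR\times L^2\times L^2$. The contraction in Lemma~\ref{lem:phi} then shows that $\phi$ and $d$ are Lipschitz.

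Let $Q:=|l|/\sigma+m+\|\chi\|/\sigma$, so that $|l|+\|v\|\le CQ$. We have $\nabla\dot U=Lv$. Writing $L\phi=\nabla y$, we also have
\[
\dv(\mu\nabla\dot y)=\dv\big(\mu'v\nabla y-\mu''v\phi\nabla U+\mu'\dot\phi\nabla U+\mu'\phi Lv\big)\,,
\]
so $\|\nabla\dot y\|\le C(Q+\|\dot\phi\|)$. Now we differentiate $G(0,\phi)$, recalling that $g'$ is uniformly Lipschitz on the range of $\alpha$. Only the derivatives of $\mu''(\alpha)$ and $\kappa(V)$ carry large coefficients, and we find, in $L^2$,
\begin{equation}\label{eq:Gdot}
\frac{\mathrm d}{\mathrm ds}G(0,\phi)=\delta^{-1/2}\Big(\tfrac12\bar\mu_3\lambda^2|\nabla U|^2\phi\,v+\bar\kappa_1\frac{|Z_\phi|}{\sigma}\,\frac{|Z(l,v)|}{\sigma}\Big)+O\big(Q+\|\dot\phi\|\big)\,.
\end{equation}
Since $Z(l,v)=l\,g(\alpha)\nabla U+mZ_\phi+Z(0,\chi)$, formula~\eqref{eq:Zphi} gives, in $L^2$,
\[
Z(l,v)/\sigma=(l/\sigma)A+mB+o(1)\big(|l|/\sigma+m\big)+O\big(\|\chi\|/\sigma\big)\,.
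\]
By~\eqref{eq:phi}, $\|\dot\phi\|$ is at most $C\delta$ times the norm of~\eqref{eq:Gdot}. This yields~\eqref{eq:phidot}. Integrating~\eqref{eq:Gdot} over $\Omega$ yields~\eqref{eq:ddot}.
\end{proof}

\subsection*{Regularity of exact evolutions}
We now suppose that an exact evolution exists. We write $X(s)=(\lambda(t(s)),\alpha(s),V(s))$ and $l:=\frac{\mathrm d}{\mathrm ds}\lambda(t(s))$, so that a.e.
\[
l=l_*\dot t\quad\text{if }t(s)\notin\OO\,,\qquad l=-l_*\dot t\quad\text{if }t(s)\in\OO\,.
\]
By~\eqref{eq:CZ} and the embedding of $H^1$ in $L^{12}$, the function $\nabla U$ is bounded in $L^6$ and Lipschitz in $s$ with values in $L^4$. Hence $\lambda^2N(\alpha)-\hat f(V)$ is Lipschitz with values in $L^2$, and~\eqref{eq:xi} gives
\begin{equation}\label{eq:evol}
\dot\xi=\Delta v+h\,,\qquad h:=\delta G(l,v)\in L^\infty(0,S;L^2(\Omega))\,,\qquad\xi(0)=0\,.
\end{equation}
Together with~\eqref{eq:kkt}, this allows us to apply Lemma~\ref{lem:app} of the Appendix.

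\begin{proposition}\label{prop:reg}
There is $s_0>0$ such that, on $[0,s_0]$, we have $X\in\N$, $\xi\ge0$, and $\|\xi\|\le\delta^2$. Moreover, for a.e.\ $s\in(0,s_0)$,
\begin{equation}\label{eq:flow}
\|v\|\,\xi=\|\xi\|\,v\,,\qquad\dot t\,\xi=0\,.
\end{equation}
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\delta$ and on the evolution. By Lemma~\ref{lem:app}\,i), $\|\xi(s)\|\le Cs$. By~\eqref{eq:xi}, $\alpha$ is then bounded in $H^2$. Being continuous in $H^1$, it is continuous in $\Ch$. So, for small $s_0$, we have $\|\xi\|\le\delta^2$ on $[0,s_0]$, and $\lambda$ and $\alpha$ satisfy the bounds defining $\N$. In particular $Z$ is bounded from $\RR\times L^2$ to $L^2$ and from $\RR\times\Ch$ to $L^\infty$.

At the points where $V\le\delta^3$, the first condition in~\eqref{eq:kappa} gives
\[
G(l,v)\ge\big(\kappa(V)|g(\alpha)|-\lambda\mu'(\alpha)|\nabla U|\big)\,|e(l,v)|-Cv\ge-Cv\,.
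\]
Thus $h\ge-C_0v-k$ with $k:=|h|\mathbf 1_{\{V>\delta^3\}}$. The function $n(s):=\int_0^s\|k\|_{L^1}\dd s'$ satisfies
\begin{equation}\label{eq:n}
n(s)\le C\int_0^s\big|\{V(s')>\delta^3\}\big|^{1/2}\dd s'\le Cs\,.
\end{equation}

Fix $s\le s_0$ and $j\in\mathbb N$. Inserting the decomposition of Lemma~\ref{lem:app}\,iii) in $V(s)=\int_0^s|Z(l,v)|\dd s'$, we get $V(s)\le V_1+V_2$ with
\[
\|V_1\|_{L^\infty}\le C\big(s+2^{j/2}n(s)\big)\,,\qquad\|V_2\|\le C2^{-j}.
\]
We reduce $s_0$ so that $n(s_0)\le1$ and $C(s_0+n(s_0)^{1/2})\le\delta^3/2$. If $n(s)=0$, letting $j\to\infty$ gives $V(s)\le\delta^3/2$. If $n(s)>0$, we choose $j$ with $n(s)\le2^{-j}<2n(s)$. Then $V_1\le\delta^3/2$, and Chebyshev's inequality for $V_2$ gives
\[
\big|\{V(s)>\delta^3\}\big|^{1/2}\le Cn(s)\,.
\]
This inequality holds in both cases. By~\eqref{eq:n} and Gronwall's lemma, $n\equiv0$ on $[0,s_0]$. Hence $V\le\delta^3$, and $\xi^-=0$ by Lemma~\ref{lem:app}\,ii). Finally, \eqref{eq:flow} follows from Lemma~\ref{lem:app}\,i) and~\eqref{eq:kkt}.
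\end{proof}

\subsection*{Exclusion of jumps}
We return to constants that are uniform in $\delta$, and write $d(s)$ for $d(X(s))$.

\begin{lemma}\label{lem:jump}
Let $t$ be constant on $[s_1,s_2]\subset[0,s_0]$, with $\xi(s_1)=0$ and $d(s_1)\ge0$. Then $\xi=0$ and $d\ge0$ on $[s_1,s_2]$.
\end{lemma}

\begin{proof}
On this interval $l=0$. Let $\varrho:=\int_\Omega\xi\in[0,\delta^2]$ and $Y:=\xi-\varrho\phi$, which has zero mean. By~\eqref{eq:evol}, \eqref{eq:split}, and~\eqref{eq:Glip},
\begin{equation}\label{eq:rho}
\dot\varrho=-\delta dm+O(\delta\|\chi\|)\,,\qquad\dot Y=\Delta\chi+R\,,
\end{equation}
where $R=\delta dm(\phi-1)-\varrho\dot\phi+O(\delta\|\chi\|)$ in $L^2$. Lemma~\ref{lem:phi} and~\eqref{eq:phidot} give
\[
\|R\|\le C(\delta^2|d|+\varrho)\,m+C\delta\|\chi\|\,.
\]

Let $\|Y\|_*^2:=\langle Y,(-\Delta)^{-1}Y\rangle\le C\|Y\|^2$. We claim that, for some $c>0$ depending only on $\Omega$,
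\[
\frac{\mathrm d}{\mathrm ds}\|Y\|_*+c\|\chi\|\le C\|R\|\qquad\text{a.e.}
\]
Where $Y\ne0$ we have $\xi\ne0$. By~\eqref{eq:flow}, $v$ is then a nonnegative multiple of $\xi$, so $\chi$ is the same multiple of $Y$. Thus $\langle\Delta\chi,(-\Delta)^{-1}Y\rangle=-\|\chi\|\,\|Y\|$, and the claim follows. Almost everywhere on $\{Y=0\}$ we have $\dot Y=0$, so $-\Delta\chi=R$, and the claim follows again.

Integrating from $s_1$, where $Y=0$, and absorbing the term $C\delta\|\chi\|$, we obtain
\begin{equation}\label{eq:chi}
\int_{s_1}^s\|\chi\|\le C\int_{s_1}^s(\delta^2|d|+\varrho)\,m\le C\delta^2\int_{s_1}^sm\,.
\end{equation}
Since $D(0,m)=m$ and $\sigma\ge\delta$, formulas~\eqref{eq:ddot} and~\eqref{eq:chi} give
\[
\delta^{1/2}\big(d(s)-d(s_1)\big)\ge\frac12\int_{s_1}^sm\,.
\]
So $d\ge0$ on $[s_1,s_2]$. Now~\eqref{eq:rho} and the first inequality in~\eqref{eq:chi} yield
\[
\varrho(s)\le(-\delta+C\delta^3)\int_{s_1}^sdm+C\int_{s_1}^s\varrho m\le C\int_{s_1}^s\varrho m\,.
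\]
By Gronwall's lemma $\varrho=0$. Since $\xi\ge0$, we conclude that $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $\delta$ small. All the smallness requirements above and below involve only constants that are independent of the evolution. Suppose that an exact evolution exists, and let $s_0$ be as in Proposition~\ref{prop:reg}.

For a.e.\ $s\in(0,s_0)$ with $\xi(s)=0$ we have $\dot\xi(s)=0$, so Lemma~\ref{lem:rate} applies. By~\eqref{eq:flow}, this covers a.e.\ $s$ with $\dot t(s)>0$. For such $s$ we set $\hat m:=\sigma m/\dot t$ and obtain
\begin{equation}\label{eq:roots}
d\hat m/\sigma=F(l/\dot t,\hat m)+o(1)\,,\qquad\|\chi\|\le C\delta\dot t\,.
\end{equation}
In particular, by~\eqref{eq:F},
\begin{equation}\label{eq:kick}
d>0\quad\text{and}\quad dm\le C\dot t\qquad\text{for a.e.\ $s$ with $\dot t(s)>0$ and $t(s)\in\OO$.}
\end{equation}

\underline{Step 1: $\xi=0$ and $d\ge0$ on $[0,s_0]$}. Suppose that the open set $\{s\in(0,s_0):\xi(s)\ne0\text{ or }d(s)<0\}$ has a connected component $(s_1,s_2)$. Then $\xi(s_1)=0$ and $d(s_1)\ge0$; for $s_1=0$ this follows from~\eqref{eq:d0}. By~\eqref{eq:flow} and~\eqref{eq:kick}, $\mathbf 1_\OO(t)\,\dot t=0$ a.e.\ in $(s_1,s_2)$. Hence $|\OO\cap(t(s_1),t(s_2))|=0$. Since $\OO$ is open and dense, $t(s_1)=t(s_2)$. This contradicts Lemma~\ref{lem:jump}.

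\underline{Step 2: the rate of $d$}. By Step 1, Lemma~\ref{lem:rate} applies for a.e.\ $s\in(0,s_0)$. There are three possibilities.

If $\dot t=0$, then $\chi=0$ and $dm=0$, and~\eqref{eq:ddot} reads $\delta^{1/2}\dot d=(1+o(1))m$. Since $\dot d=0$ a.e.\ on $\{d=0\}$, we get
\begin{equation}\label{eq:rest}
v=0\quad\text{and}\quad\dot d=0\qquad\text{a.e.\ on }\{\dot t=0\}\,.
\end{equation}

If $\dot t>0$ and $t\notin\OO$, then~\eqref{eq:roots} and $d\ge0$ give $F(l_*,\hat m)\ge-o(1)$. So $\hat m$ is bounded. Since $d=o(\sigma)$, we get $F(l_*,\hat m)=o(1)$, and thus $\hat m=m_*+o(1)$. By~\eqref{eq:ddot} and Lemma~\ref{lem:D}, $\delta^{1/2}\dot d=(-1+o(1))\,\dot t/\sigma$. In particular $\dot d\le-\dot t$.

If $\dot t>0$ and $t\in\OO$, then $|\dot d|\le C_\delta(\dot t+m)$ by~\eqref{eq:ddot} and~\eqref{eq:roots}, with $C_\delta$ depending on $\delta$. By~\eqref{eq:kick}, $\frac{\mathrm d}{\mathrm ds}d^2\le M^2\dot t$ for a constant $M=M(\delta)$.

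\underline{Step 3: conclusion}. Fix $s\le s_0$ and write $t=t(s)$. For a component $J$ of $\OO$, the set $\{s'\le s:t(s')\in J\}$ is an interval. By Step 2, the increment of $d^2$ over it is at most $M^2|J\cap(0,t)|$. Since $d\ge0$, the increment of $d$ is at most $M|J\cap(0,t)|^{1/2}$. Outside these intervals, $\dot d\le-\dot t$ a.e. As $d$ is Lipschitz and $d(0)=0$, estimate~\eqref{eq:O} gives
\[
0\le d(s)\le-|(0,t)\setminus\OO|+M\sum_J|J\cap(0,t)|^{1/2}\le-t+2(1+M)\,t^2.
\]
This is impossible for small $t>0$. By continuity, $t(s)=0$ on $[0,s_0]$, and by~\eqref{eq:rest} the evolution is constant there.

The argument uses only the initial state and the pointwise relations (ev0), (ev1), and~\eqref{eq:kkt}. It can therefore be restarted at the last instant up to which the evolution is constant. Hence that instant is $S$, and $t(S)=0\ne T$, a contradiction.
\end{proof}

\appendix
\section{Auxiliary results}

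We collect here three estimates for unidirectional evolutions. The regularisations in i) and ii) follow a classical device for monotone operators~\cite{Bre}, and ii) is an inequality of Lewy--Stampacchia type.

\begin{lemma}\label{lem:app}
Let $\Omega\subset\RR^2$ be a smooth bounded domain. Let $\xi\colon[0,S]\to H^1(\Omega)'$ be Lipschitz with $\xi(0)=0$, let $0\le v\in L^\infty(0,S;H^1(\Omega))$, and let $h\in L^\infty(0,S;L^2(\Omega))$. Assume that
\[
\dot\xi=\Delta v+h\,,\qquad\langle\xi,v\rangle=\|v\|\Psi(\xi)\qquad\text{a.e.\ in }(0,S)\,.
\]
\begin{itemize}
\item[i)] For every $s$ we have $\xi(s)\in L^2(\Omega)$ and $\|\xi(s)\|\le\int_0^s\|h\|$. Moreover $\xi^-v=0$ and $\|v\|\xi^+=\|\xi^+\|v$ for a.e.\ $s$.
\end{itemize}
Assume in addition that $h\ge-C_0v-k$, with $C_0>0$ and $0\le k\in L^\infty(0,S;L^2(\Omega))$, and set $n(s):=\int_0^s\|k\|_{L^1}$.
\begin{itemize}
\item[ii)] For $s_1\le s$ we have $\xi^-(s)\le\xi^-(s_1)+\int_{s_1}^sk$. The variation of $\xi^-$ on $[0,s]$ in $L^1(\Omega)$ is at most $2n(s)$.
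\item[iii)] For every $j\in\mathbb N$ we can write $v=v_1+v_2$ with
\[
\int_0^s\|v_1\|_{\Ch}\le C\big(s+2^{j/2}n(s)\big)\quad\text{for all }s\,,\qquad\|v_2\|_{L^\infty(0,S;L^2)}\le C2^{-j},
\]
where $C$ depends only on $\Omega$ and on the norms of $v$ and $h$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{Proof of i)}. For $\nu>0$, the resolvent $R_\nu:=(1-\nu\Delta)^{-1}$ is symmetric, preserves positivity, and is a contraction in $L^2$. Therefore, for a.e.\ $s$,
\[
\nu\langle\Delta v,R_\nu\xi\rangle=\langle\xi,R_\nu v\rangle-\langle\xi,v\rangle\le\Psi(\xi)\|v\|-\langle\xi,v\rangle=0\,.
\]
The function $E_\nu:=\langle\xi,R_\nu\xi\rangle\ge\|R_\nu\xi\|^2$ thus satisfies $\dot E_\nu\le2\|h\|E_\nu^{1/2}$. Hence $\|R_\nu\xi(s)\|\le\int_0^s\|h\|$, and we let $\nu\to0$. The assumption now reads $\int_\Omega\xi v=\|\xi^+\|\,\|v\|$. The last two claims follow from the case of equality in the Cauchy--Schwarz inequality.

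\underline{Proof of ii)}. Let $\eta(s):=\xi(s)+\xi^-(s_1)+\int_{s_1}^sk$ for $s\ge s_1$. Then $\eta(s_1)\ge0$ and $\dot\eta\ge\Delta v-C_0v$. By i), $\eta\ge0$ a.e.\ on $\{v>0\}$. Consider
\[
\Phi(\eta):=\max_{0\le\beta\in H^1(\Omega)}\Big\{-\langle\eta,\beta\rangle-\frac12\int_\Omega\big(|\nabla\beta|^2+C_0\beta^2\big)\Big\}\ge0\,.
\]
Up to the Riesz isomorphism, $\Phi$ is half the squared norm of a projection onto a closed convex cone. So it is of class $C^1$ on $H^1(\Omega)'$, with derivative $-\beta$, where $\beta$ is the maximiser. It vanishes exactly when $\eta\ge0$. We have
\begin{equation}\label{eq:Phi}
\frac{\mathrm d}{\mathrm ds}\Phi(\eta)\le\int_\Omega\big(\nabla v\cdot\nabla\beta+C_0v\beta\big)\,.
\end{equation}
For $i\in\mathbb N$, the function $\varphi_i:=\min\{v,i\beta\}$ is an admissible variation of $\beta$ with either sign. Hence
\[
\int_{\{v<i\beta\}}\nabla\beta\cdot\nabla v+C_0\int_\Omega\beta\varphi_i\le\int_\Omega\big(\nabla\beta\cdot\nabla\varphi_i+C_0\beta\varphi_i\big)=-\int_\Omega\eta\varphi_i\le0\,.
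\]
Since $\nabla\beta=0$ a.e.\ on $\{\beta=0\}$, letting $i\to\infty$ shows that the right-hand side of~\eqref{eq:Phi} is nonpositive. So $\Phi(\eta(s))=0$ and $\eta(s)\ge0$, which is the first claim.

It follows that $s\mapsto\int_0^sk-\xi^-(s)$ is nondecreasing, vanishes at $0$, and is at most $\int_0^sk$. Its variation on $[0,s]$ in $L^1$ is therefore at most $n(s)$. This gives the second claim.

\underline{Proof of iii)}. For $i\ge0$, let $\Pi_i$ be the spectral projection of $1-\Delta$ on $[4^i,4^{i+1})$. It has finite rank, and $\|\Pi_i\beta\|_{H^2}\le C4^i\|\Pi_i\beta\|$. In two dimensions,
\[
\|\beta\|_{\Ch}\le C\|\beta\|^{1/4}\|\beta\|_{H^2}^{3/4}\,,\qquad\|\beta\|_{L^\infty}\le C\|\beta\|^{1/2}\|\beta\|_{H^2}^{1/2}\,.
\]
From the first inequality, and from the second by duality, we get
\begin{equation}\label{eq:bern}
\|\Pi_i\beta\|_{\Ch}\le C2^{3i/2}\|\Pi_i\beta\|\,,\qquad\|\Pi_i\beta\|\le C2^i\|\beta\|_{L^1}\,.
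\end{equation}

Let $W(s)$ be the variation of $\Pi_i\xi^-$ on $[0,s]$ in $L^2$. By ii) and~\eqref{eq:bern}, $W(s)\le C2^in(s)$. The function $y:=\Pi_i\xi^+=\Pi_i\xi+\Pi_i\xi^-$ has bounded variation, and a.e.
\[
\|\dot y+(1-\Delta)\Pi_iv\|\le\|h+v\|+\dot W\,.
\]
Where $y\ne0$, the function $\Pi_iv$ is a nonnegative multiple of $y$, by i). Almost everywhere on $\{y=0\}$ we have $\dot y=0$. In both cases,
\[
\frac{\mathrm d}{\mathrm ds}\big(\|y\|-W\big)+4^i\|\Pi_iv\|\le\|h+v\|\,.
\]
The function $\|y\|-W$ is the sum of a Lipschitz function and a nonincreasing one. So its increment is at most the integral of its derivative, and we obtain
\[
4^i\int_0^s\|\Pi_iv\|\le Cs+W(s)\le C\big(s+2^in(s)\big)\,.
\]
By~\eqref{eq:bern}, the function $v_1:=\sum_{i\le j}\Pi_iv$ satisfies the required bound. Finally, $\|v-v_1\|\le2^{-j}\|v\|_{H^1}$.
\end{proof}

\end{document}
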